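# Lattice gas in a random field with open boundaries: rates of convergence and Gaussian deviations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exclusion process in a bounded i.i.d. random field, on a cylinder whose bases are in contact with particle reservoirs. In every dimension $d\ge1$, and with no hypothesis on the diffusion coefficient, we prove that the hydrodynamic limit holds at an algebraic rate. The estimate is valid for every initial configuration, is uniform in time, and has Gaussian tails. For the stationary state we obtain algebraic rates in the hydrostatic limit, in Fick's law, and for the entropy relative to local equilibrium. We also compute the exact Gaussian cost of moderate deviations of the stationary density in a polynomial window.

## 1 Introduction

A conservative lattice gas coupled to reservoirs of unequal densities is the standard microscopic model of diffusion out of equilibrium. Its stationary state is in general not explicit, carries a current, and is expected to have correlations of macroscopic range [Sp]. Laws of large numbers for the density, both along the evolution (hydrodynamics) and in the stationary state (hydrostatics), are known for many such models. For nongradient dynamics the classical proofs rest on Varadhan's method [V], which gives no estimate of the error.

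We consider the exclusion process in a bounded i.i.d. random field. On the torus, its hydrodynamic limit was derived by Faggionato and Martinelli [FM] for $d\ge3$ and by Quastel [Q1] for all $d$. Quastel also proved that the diffusion coefficient $D$ is continuous on $[0,1]$. Mourragui and Orlandi [MO] added reservoirs and proved hydrodynamics and hydrostatics for $d\ge3$, assuming that $D$ is Lipschitz. They noted that the method of [Q1] could remove the restriction on $d$. None of these works gives a rate.

We prove quantitative forms of both theorems of [MO], for all $d\ge1$ and without assumptions on $D$. They follow from one exponential inequality, Theorem 2.1, which holds for all initial configurations and all times. In the stationary state, a deviation of size $r\gg N^{-\kappa/2}$ has probability at most $e^{-cN^dr^2}$. This order is optimal, and Theorem 2.3 finds the exact constant, which is the one predicted by fluctuating hydrodynamics. Our exponent $\kappa>0$ is not explicit, and we do not determine its best value.

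The closest quantitative result is due to Funaki, Gu and Wang [FGW]. They obtain an algebraic rate for nongradient exclusion processes that are reversible for *homogeneous* Bernoulli measures. Their theorem concerns the torus, a bounded time interval, a smooth profile with values in $(0,1)$, and initial laws close in entropy to local equilibrium. They also estimate the conductivity with disorder on the bonds, which leaves the invariant measures unchanged. Moderate deviations and the entropy of the stationary state were studied for the symmetric simple exclusion process in [GQ] and [DLS], respectively.

Disorder on the sites causes a specific difficulty. The gradient $\eta(x+e)-\eta(x)$ does not have mean zero in equilibrium, so it cannot be substituted for the current. This is why [FM] requires $d\ge3$ and [Q1] uses jumps of mesoscopic length. We replace $\eta(x)$ by a bounded quasi-local function $Y_x$ whose equilibrium mean does not depend on the field. Its gradient is exactly a combination of currents, and Bernstein polynomials in distant copies of $Y$ obey an exact chain rule. These constructions adapt the two-coin algorithm and the polynomial approximations used for Bernoulli factories [GLR], [KO].

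Correctors are estimated by the subadditive scheme of Armstrong and Smart [AS], see also [AKM]. It was brought to particle systems in [GGM] and [FGW], from which we take the idea of localizing by conditional expectations. In place of their multiscale Poincaré inequalities we use a factorization of transpositions. Finally, we compare the particle system with the equation in $H^{-1}$, as in [CY] and [GOVW].

## 2 The model and the main results

### 2.1. The model

Let $\Lambda=[-1,1]\times\mathbb T^{d-1}$ and $\Lambda_N=\{-N,\dots,N\}\times\mathbb T_N^{d-1}$, with boundaries $\Gamma=\{u_1=\pm1\}$ and $\Gamma_N=\{x_1=\pm N\}$. Under $\mathbb P$ the variables $\alpha(x)\in[-A,A]$ are i.i.d. We set $w_x=e^{\alpha(x)}$.

We parametrize the chemical potential $\lambda$ by $s=e^\lambda/(1+e^\lambda)\in[0,1]$. The Gibbs measure $\mu_s$ on configurations $\eta(x)\in\{0,1\}$ is the product measure with
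$$\mu_s[\eta(x)]=sw_x/Z_x,\qquad Z_x=1-s+sw_x. \tag{2.1}$$
The annealed density $\varrho(s)=\mathbb E\mu_s[\eta(0)]$ satisfies $e^{-A}\le\varrho'\le e^A$. For $\rho=\varrho(s)$, the compressibility is $\chi(\rho)=s(1-s)\varrho'(s)$, and we put $\lambda_0(\rho)=\log\frac s{1-s}$. Given a profile $\rho(\cdot)$, let $\nu^N_\rho$ be the product measure with parameter $s=\varrho^{-1}(\rho(x/N))$ at $x$.

A bond is a pair $\ell=(x,y)$ with $y=x+e_i$. The configuration $\eta^{x,y}$ is obtained by exchanging $\eta(x)$ and $\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. Write $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$. For any two sites, the rate and the current are
$$c_{x,y}=\exp\{\tfrac12(\alpha(y)-\alpha(x))(\eta(x)-\eta(y))\},\qquad W_{x,y}=c_{x,y}\,(\eta(x)-\eta(y)).$$
Fix a Lipschitz function $b:\Gamma\to(0,1)$. As in [MO], the generator is
$$\mathcal Lf=\sum_\ell c_\ell\nabla_\ell f+\sum_{x\in\Gamma_N}e^{\frac12(1-2\eta(x))(\alpha(x)+\lambda_0(b(x/N)))}\,[f(\eta^x)-f(\eta)]. \tag{2.2}$$
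The process $\eta_t$ has generator $N^2\mathcal L$, expectation $\mathbf E_\eta$ when started at $\eta$, and a unique invariant measure $\nu_{\rm st}$. We associate with $\eta$ the step function $\hat\eta(u)=\eta(\lfloor Nu\rfloor)$ and the measure $\pi^N=N^{-d}\sum_x\eta(x)\delta_{x/N}$.

### 2.2. The macroscopic equation

For $\rho=\varrho(s)\in(0,1)$ the diffusion matrix of [FM] is given by
$$p\cdot D(\rho)p=\frac1{2\chi(\rho)}\inf_g\sum_{i=1}^d\mathbb E\mu_s\Big[c_{0,e_i}\Big(p_i(\eta(0)-\eta(e_i))+\nabla_{0,e_i}\sum_x\tau_xg\Big)^2\Big]. \tag{2.3}$$
Here $g(\alpha,\eta)$ is bounded and local, and $\tau_x$ shifts both arguments. Theorem 3.6 below shows in particular that $D$ is scalar, continuous on $[0,1]$ and strictly positive. We extend $D$ and $\chi$ to $\mathbb R$ by their values at the endpoints, and set $\Phi(\rho)=\int_0^\rho D$. The hydrodynamic equation is
$$\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho)=\Delta\Phi(\rho),\qquad\rho_t|_\Gamma=b. \tag{2.4}$$

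Let $\|f\|_{-1}^2=\langle f,(-\Delta)^{-1}f\rangle$, with Dirichlet conditions on $\Gamma$. Since $\Phi$ is increasing and bi-Lipschitz, the following facts are classical [B], [LSU]. For every measurable $\rho_0:\Lambda\to[0,1]$, equation (2.4) has a unique weak solution in $L^2_{\rm loc}([0,\infty);H^1)\cap C([0,\infty);H^{-1})$. It takes values in $[0,1]$ and satisfies
$$\sup_{t\ge0}\int_t^{t+1}\|\nabla\rho_{t'}\|_2^2\,dt'\le C(d,A,b). \tag{2.5}$$
The stationary solution $\bar\rho$ is determined by the condition that $\Phi(\bar\rho)$ is the harmonic extension of $\Phi(b)$. It is $\frac12$-Hölder continuous, and $\min b\le\bar\rho\le\max b$.

### 2.3. The main results

**Theorem 2.1.** *Let $d\ge1$. There are $\kappa=\kappa(d,A)>0$, constants $c,C>0$ depending on $d,A,b$, and events $\Omega_N$ with $\mathbb P(\Omega_N^c)\le Ce^{-N^\kappa}$, with the following property. For every $\alpha\in\Omega_N$, every configuration $\eta$, every measurable $\rho_0:\Lambda\to[0,1]$ and every $t\ge0$,*
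$$\frac1{cN^d}\log\mathbf E_\eta\exp\big\{cN^d\|\hat\eta_t-\rho_t\|_{-1}^2\big\}\le e^{-ct}\|\hat\eta-\rho_0\|_{-1}^2+CN^{-\kappa}. \tag{2.6}$$

By Jensen's inequality, the right side also bounds $\mathbf E_\eta\|\hat\eta_t-\rho_t\|_{-1}^2$.

The theorem contains the hydrodynamic limit of [MO]. Indeed, almost every $\alpha$ lies in $\Omega_N$ for all large $N$. For initial laws associated with $\rho_0$, the norm $\|\hat\eta_0-\rho_0\|_{-1}$ tends to zero in probability, because $L^2$ embeds compactly in $H^{-1}$. Apply (2.6) at the multiples of $N^{-d-2}$. Between two such times the number of jumps is dominated by a Poisson variable of bounded mean. A union bound then gives $\sup_{t\le T}\|\hat\eta_t-\rho_t\|_{-1}\to0$ in probability.

For a vector field $\xi$ on $\Lambda$ and $\ell=(x,x+e_i)$, let $\xi_\ell$ be the mean of $\xi\cdot e_i$ on the segment $[x/N,(x+e_i)/N]$. We denote relative entropy by $H$.

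**Theorem 2.2.** *For $d\ge1$, $\alpha\in\Omega_N$, $r>0$ and every $C^2$ vector field $\xi$,*
$$\nu_{\rm st}\big(\|\hat\eta-\bar\rho\|_{-1}>r\big)\le\exp\{-cN^dr^2+CN^{d-\kappa}\}, \tag{2.7}$$
$$\Big|N^{1-d}\sum_\ell\xi_\ell\,\nu_{\rm st}[W_\ell]+\int_\Lambda\xi\cdot D(\bar\rho)\nabla\bar\rho\Big|\le C\|\xi\|_{C^2}N^{-\kappa}, \tag{2.8}$$
$$H(\nu_{\rm st}\,|\,\nu^N_{\bar\rho})\le CN^{d-\kappa}. \tag{2.9}$$

The next result shows that the Gaussian tail in (2.7) is sharp. For $G\in H_0^1(\Lambda)$, let $G_t$ solve $\partial_tG_t=D(\bar\rho)\Delta G_t$ with $G_0=G$ and $G_t|_\Gamma=0$. Put
$$\mathcal C(G)=2\int_0^\infty\!\!\int_\Lambda\chi(\bar\rho)D(\bar\rho)|\nabla G_t|^2\,du\,dt .$$
This is finite, since $\frac d{dt}\|\nabla G_t\|_2^2=-2\int D(\bar\rho)(\Delta G_t)^2\le-c\|\nabla G_t\|_2^2$.

**Theorem 2.3.** *Let $d\ge1$. For almost every $\alpha$, every nonzero $G\in H_0^1(\Lambda)$, and every positive sequence with $r_N\to0$ and $r_N^2N^\kappa\to\infty$,*
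$$\lim_{N\to\infty}\frac1{r_N^2N^d}\log\nu_{\rm st}\big(\langle G,\hat\eta-\bar\rho\rangle>r_N\big)=-\frac1{2\,\mathcal C(G)}.$$

## 3 Strategy of proof and basic estimates

Constants $c,C$ may change from line to line, and $\kappa$ is decreased finitely many times. We assume that $N$ is large, taking $\Omega_N$ empty otherwise.

### 3.1. The steps to prove Theorem 2.1

Let $\gamma:\Lambda\to(0,1)$ be a Lipschitz extension of $b$, and let $\nu=\nu_\gamma^N$. We measure errors by
$$\|R\|_*=\sup_{\nu[g^2]=1}\frac{|\nu[Rg^2]|}{N^d+N^2\mathcal D(g)},\qquad\mathcal D(g)=\sum_\ell\nu[(\nabla_\ell g)^2]+\sum_{x\in\Gamma_N}\nu[(g(\eta^x)-g(\eta))^2]. \tag{3.1}$$
This is a seminorm bounded by $N^{-d}\|R\|_\infty$, and $|R|\le R'$ implies $\|R\|_*\le\|R'\|_*$. We write $R\simeq R'$ when $\|R-R'\|_*\le CN^{-\kappa}$.

In Subsection 3.4 we fix a length $L$ with $N^{2\kappa}\le L\le N^{1/8}$. Let $P_t$ be the Dirichlet heat semigroup on $\Lambda$, and define
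$$S=P_{(L/N)^2},\qquad\rho^\eta=S\pi^N .$$
A vector field $\xi(u;\eta)$ is *admissible* if it does not depend on $\eta|_{\Gamma_N}$ and, for some $C_0$ and every bond $\ell=(x,y)$,
$$|\xi|\le C_0,\quad|\nabla\xi|\le C_0\log N,\quad|\nabla^2\xi|\le C_0\frac NL,\quad|\nabla_\ell\xi(u;\cdot)|\le\frac{C_0}{N(L+|Nu-x|)^d}. \tag{3.2}$$

The main step is the following replacement of the current, which includes the boundary condition.

**Proposition 3.1.** *There are events $\Omega_N$ with $\mathbb P(\Omega_N^c)\le Ce^{-N^\kappa}$ on which the following holds, with constants depending also on $C_0$. To each admissible $\xi$ corresponds a function $\Theta_\xi(\eta)$, linear in $\xi$ and independent of $\eta|_{\Gamma_N}$, such that*
$$|\Theta_\xi|\le CN^{d-1}L^{1/2}\sup|\xi|,\qquad|\nabla_\ell\Theta_\xi|\le CL^{1/2}/N, \tag{3.3}$$
$$N\sum_\ell\xi_\ell W_\ell+N^2\mathcal L\Theta_\xi\simeq N^d\int_\Lambda\Phi(\rho^\eta)\operatorname{div}\xi-N^d\int_\Gamma\Phi(b)\,\xi\cdot\mathbf n, \tag{3.4}$$
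$$\frac12\sum_{\ell=(x,y)}c_\ell\big((\eta(x)-\eta(y))\xi_\ell+N\nabla_\ell\Theta_\xi\big)^2\simeq N^d\int_\Lambda(\chi D)(\rho^\eta)|\xi|^2. \tag{3.5}$$

Here $\mathbf n$ is the outer normal. From this proposition we construct a Lyapunov function. For a solution $\rho_t$ of (2.4), let $\mathcal E_t(\eta)=N^d\|\rho^\eta-S\rho_t\|_2^2$.

**Proposition 3.2.** *For $\alpha\in\Omega_N$ there is a function $\mathcal G_t(\eta)$, independent of $\eta|_{\Gamma_N}$ and with $|\nabla_\ell\mathcal G_t|\le1$, such that*
$$\big|2\mathcal G_t-N^d\|\hat\eta-\rho_t\|_{-1}^2\big|\le CN^{d-\kappa},\qquad\mathcal G_t\le C\mathcal E_t+CN^{d-\kappa}, \tag{3.6}$$
$$(\partial_t+N^2\mathcal L)\mathcal G_t\le-c\,\mathcal E_t+R_t+CN^{d-\kappa}\|\nabla\rho_t\|_2, \tag{3.7}$$
$$N^2\sum_\ell c_\ell(\nabla_\ell\mathcal G_t)^2\le C\mathcal E_t+R_t', \tag{3.8}$$
*where $R_t\simeq0$ and $R_t'\simeq0$ uniformly in $t$ and $\rho_0$.*

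Theorem 2.1 will follow by exponentiating $\mathcal G_t$.

### 3.2. Basic estimates

Let $\partial_xf=f|_{\eta(x)=1}-f|_{\eta(x)=0}$. Let $\partial_{x,y}f$ be the value of $f$ at $(\eta(x),\eta(y))=(0,1)$ minus its value at $(1,0)$. Then $\nabla_{x,y}f=(\eta(x)-\eta(y))\partial_{x,y}f$, and
$$\mu_s[W_{x,y}f\mid\eta(z),\,z\ne x,y]=-s(1-s)\,a_{x,y}\,\partial_{x,y}f,\qquad a_{x,y}=\frac{\sqrt{w_xw_y}}{Z_xZ_y}. \tag{3.9}$$
Uniformly in $s$, the numbers $a_{x,y}$ are bounded above and below, and $\mu_s[(\nabla_{x,y}f)^2]$ is comparable to $s(1-s)\mu_s[(\partial_{x,y}f)^2]$. Since $\partial_yf|_{\eta(x)=j}-\partial_xf|_{\eta(y)=j}=\partial_{x,y}f$ for $j=0,1$, we also have
$$\mu_s[(\partial_xf)^2]\le C\mu_s[(\partial_yf)^2]+C\mu_s[(\partial_{x,y}f)^2]. \tag{3.10}$$

We use two known inequalities. They hold for every field bounded by $A$, with $C=C(A)$. Let $\mu$ be a canonical measure on a finite set $R$, that is, $\mu_s$ conditioned on the number $n_R$ of particles in $R$. The moving particle lemma ([Q1, Section 5], [Q2, Lemma 1]) states that, for distinct sites $x_0,\dots,x_n$,
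$$\mu[(\nabla_{x_0,x_n}f)^2]\le Cn\sum_{j<n}\mu[(\nabla_{x_j,x_{j+1}}f)^2]. \tag{3.11}$$
Caputo's inequality ([C], stated as [Q2, Theorem 1]) is
$$\operatorname{Var}_\mu(f)\le\frac C{|R|}\sum_{x,y\in R}\mu[(\nabla_{x,y}f)^2]. \tag{3.12}$$
If $R$ is a box with sides at most $2n$, summing (3.11) over coordinate paths gives
$$\sum_{x,y\in R}\mu[(\nabla_{x,y}f)^2]\le Cn^{d+2}\sum_{\ell\subset R}\mu[(\nabla_\ell f)^2]. \tag{3.13}$$
Thus the exchange dynamics in a cube of side $n$ has spectral gap at least $cn^{-2}$. By averaging, (3.11) and (3.13) also hold for $\mu_s$.

**Lemma 3.3.**

*(i) If $\|R_t\|_*\le\varepsilon\le c$ for $t\le T$, then for every $\eta$,*
$$\log\mathbf E_\eta\exp\int_0^TR_t(\eta_t)\,dt\le C(1+T)\varepsilon N^d .$$

*(ii) The density $f=d\nu_{\rm st}/d\nu$ satisfies $\mathcal D(\sqrt f)\le CN^{d-2}$. Hence $|\nu_{\rm st}[R]|\le CN^d\|R\|_*$.*

*(iii) For all functions $q_\ell$,*
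$$\Big\|N\sum_\ell W_\ell q_\ell\Big\|_*\le C\Big\|\sum_\ell q_\ell^2\Big\|_*^{1/2}+CN\max_\ell\|\nabla_\ell q_\ell\|_\infty .$$

**Proof.** We have $\nu(\eta^\ell)c_\ell(\eta^\ell)=(1+O(1/N))\,\nu(\eta)c_\ell(\eta)$. Suppose $\nu[g^2]=1$ and $\nabla_\ell q=0$. The change of variables $\eta\mapsto\eta^\ell$ and the Cauchy–Schwarz inequality give
$$|\nu[g^2W_\ell q]|\le C\nu[g^2q^2]^{1/2}\big(\nu[(\nabla_\ell g)^2]+N^{-2}\big)^{1/2},\qquad|\nu[c_\ell\nabla_\ell(g^2)]|\le\frac CN\nu[(\nabla_\ell g)^2]^{1/2}.$$
To obtain (iii), apply the first bound to $q_\ell+\frac12\nabla_\ell q_\ell$ and sum over $\ell$.

The boundary dynamics is reversible for $\nu$, and $2g\nabla_\ell g=\nabla_\ell(g^2)-(\nabla_\ell g)^2$. So the second bound yields
$$\nu[g\mathcal Lg]\le-c\mathcal D(g)+CN^{d-2}.$$
Statement (ii) follows because $0=\nu[f\mathcal L\log f]\le2\nu[\sqrt f\mathcal L\sqrt f]$. The same inequality shows that the Feynman–Kac evolution with potential $c\varepsilon^{-1}R_t$ has norm at most $e^{CTN^d}$ in $L^2(\nu)$. Since $\nu(\eta)\ge e^{-CN^d}$, Jensen's inequality gives (i). $\square$

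We now construct the substitute for $\eta(x)$, working on $\mathbb Z^d$. Fix a direction $e=e_i$ and let $\theta_x=e^{-A}w_x^{-\eta(x)}\in[e^{-2A},1]$. Define
$$Y_x=\sum_{n\ge0}\eta(x+ne)\,\theta_{x+ne}\prod_{0\le j<n}(1-\theta_{x+je})\in[0,1]. \tag{3.14}$$
In words, one walks from $x$ in direction $e$, stops at $z$ with probability $\theta_z$, and takes the expected occupation of the stopping site.

**Lemma 3.4.** *For all $\alpha$ and $s$ we have $\mu_s[Y_x]=s$. Moreover*
$$Y_x-Y_{x+e}=\sum_{y=x+ne,\ n\ge1}\ \sum_{\ell\subset[x,y]}W_\ell\,\omega_\ell^{x,y},\qquad|\omega_\ell^{x,y}|\le Ce^{-c|x-y|}. \tag{3.15}$$
*The functions $\omega_\ell^{x,y}$ are translation covariant and depend only on $(\alpha,\eta)$ on the segment $[x,y]$. They depend neither on $s$ nor on the occupation of the endpoints of $\ell$. The sum $\omega_\ell=\sum_{[x,y]\supset\ell}\omega_\ell^{x,y}$, which is zero unless $\ell$ is parallel to $e$, satisfies*
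$$a_\ell\,\mu_s[\omega_\ell]=1\ \text{ for }\ell\parallel e,\qquad\sum_\ell a_\ell\,\mu_s[\omega_\ell\,\partial_\ell f]=0\ \text{ for every local }f. \tag{3.16}$$

**Proof.** By continuity we may assume $0<s<1$. Put $\bar\theta_x=\mu_s[\theta_x]=e^{-A}/Z_x$. Then $\mu_s[\theta_x\eta(x)]=s\bar\theta_x$, which proves the first claim. The weights in (3.14) sum to one, so
$$Y_x-Y_{x+e}=\theta_x(\eta(x)-Y_{x+e})=\sum_yg_{x,y}W_{x,y},\qquad g_{x,y}=\frac{e^{-2A}}{\sqrt{w_xw_y}}\prod_{x<z<y}(1-\theta_z).$$

We decompose each long jump into steps. Let $\zeta$ be a configuration strictly between $x$ and $y$, with particles at $z_1<\dots<z_r$. Set $z_0=x$ and $z_{r+1}=y$. To pass from $1\zeta0$ to $0\zeta1$, move the particle at $z_j$ to $z_{j+1}$, successively for $j=r,\dots,0$. Each bond is used exactly once. While a bond $\ell=(z,z+e)\subset[z_j,z_{j+1}]$ is used, the other particles occupy
$$T_\ell\zeta=\{z_0,\dots,z_{r+1}\}\setminus\{z_j,z_{j+1}\}.$$
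Hence $\partial_{x,y}f(\zeta)=\sum_\ell\partial_\ell f(T_\ell\zeta)$. For a configuration $\zeta'$ on $[x,y]\setminus\ell$, define
$$\omega_\ell^{x,y}(\zeta')=\sum_{\zeta:\,T_\ell\zeta=\zeta'}\frac{a_{x,y}\,\mu_s(\zeta)}{a_\ell\,\mu_s(\zeta')}\,g_{x,y}(\zeta).$$
The ratio equals $w_{z_j}w_{z_{j+1}}(w_xw_yw_zw_{z+e})^{-1/2}$, which is bounded and independent of $s$. There are at most $|x-y|^2$ terms, and $g_{x,y}\le Ce^{-c|x-y|}$. This proves the bound in (3.15). By (3.9), the functions $g_{x,y}W_{x,y}$ and $\sum_\ell W_\ell\omega_\ell^{x,y}$ have the same integral against every $f$, so they coincide.

Next,
$$a_\ell\,\mu_s[\omega_\ell^{x,y}]=a_{x,y}\,\mu_s[g_{x,y}]=\bar\theta_x\bar\theta_y\prod_{x<z<y}(1-\bar\theta_z).$$
If sites are marked independently with probabilities $\bar\theta_z$, this is the probability that $x$ and $y$ are the nearest marks on the two sides of $\ell$. These probabilities sum to one.

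Finally, integrate (3.15) against $f$ and sum over $x$ along a line. The left side telescopes. It tends to zero, because $\mu_s[Y_xf]\to s\mu_s[f]$ at both ends of the line. By (3.9) this is the second identity in (3.16). $\square$

### 3.3. The correctors

In this subsection and in the Appendix, constants depend only on $d$ and $A$. Write $\mathsf E=\mathbb E\mu_s$. Under $\mathsf E$ the pairs $(\alpha(x),\eta(x))$ are i.i.d. A *form* is a family of functions $v_\ell$ such that $v_\ell$ does not depend on the occupation of the endpoints of $\ell$. Examples are $\omega$ and the gradients $\partial f=(\partial_\ell f)$. Set
$$\langle v,v'\rangle_R=\sum_{\ell\subset R}\mathsf E[a_\ell v_\ell v'_\ell],\qquad\|v\|_R^2=\langle v,v\rangle_R .$$

Let $Q$ be a cube of side $K$, let $Q^\circ$ be $Q$ without its outer layer, and let $\mathcal L_Q=\sum_{\ell\subset Q}c_\ell\nabla_\ell=\sum_{\ell\subset Q}W_\ell\partial_\ell$. For $s\in(0,1)$ and each $\alpha$, let
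$$U_Q^i=\sum_{x\in Q}x_i\,\eta(x)+\phi_Q^{i,s}$$
minimize $\sum_{\ell\subset Q}a_\ell\mu_s[(\partial_\ell U)^2]$ over all functions $\phi$ of $\eta|_{Q^\circ}$ that vanish at the empty configuration. Put $U_{Q,p}=\sum_ip_iU_Q^i$. The law of $\alpha$ is invariant under the symmetries of the cube, so
$$\|\partial U_{Q,p}\|_Q^2=K^da_K(s)|p|^2$$
for a number $a_K(s)\le C$.

Let $\omega^{i,Q}$ be the part of the form $\omega$ of direction $e_i$ that comes from segments $[x,y]\subset Q$. Then
$$|\omega_\ell-\omega_\ell^{i,Q}|\le Ce^{-c\,{\rm dist}(\ell,Q^c)}. \tag{3.17}$$
Let $V_Q^i$ be the solution, centered for each canonical measure on $Q$, of
$$\mathcal L_QV_Q^i=\sum_{\ell\subset Q}W_\ell\,\omega_\ell^{i,Q}. \tag{3.18}$$
By (3.9) this solution exists, and $\partial V_Q^i$ is the orthogonal projection of $\omega^{i,Q}$ on gradients. It does not depend on $s$.

**Lemma 3.5.** *There is an integer $C_1$ such that, for large $K$, the functions $\phi_Q^{i,s}$, $V_Q^i$, $\partial_\ell U_Q^i$ and $\partial_\ell V_Q^i$ are bounded by $K^{C_1}$. Moreover $\phi_Q^{i,s}$ and $a_K(s)$ are $K^{C_1}$-Lipschitz in $s$, and so extend to $s\in[0,1]$.*

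**Proof.** Let $\mathcal A$ be a finite Markov generator, reversible for $\pi$, with spectral gap $\lambda$. For centered $f$,
$$\|e^{t\mathcal A}f\|_\infty\le\min\{1,\pi_{\min}^{-1/2}e^{-\lambda t}\}\|f\|_\infty .$$
Integrating in $t$ gives $\operatorname{osc}\phi\le\lambda^{-1}(2+\log\pi_{\min}^{-1})\|\mathcal A\phi\|_\infty$. Applied to $\mathcal L_Q$ with a fixed number of particles, this bounds $V_Q^i$.

The Euler equation for $\phi=\phi_Q^{i,s}$ is $\mathcal A_s\phi=f_s$, where
$$\mathcal A_s\phi=\mu_s\big[\mathcal L_Q\phi\mid\eta|_{Q^\circ}\big],\qquad f_s=-\mu_s\Big[\sum_{\ell\subset Q,\ \ell\parallel e_i}W_\ell\,\Big|\,\eta|_{Q^\circ}\Big].$$
The operator $\mathcal A_s$ is a Markov generator, reversible for $\mu_s$. For $y\in Q\setminus Q^\circ$ we have $\partial_x\phi=\partial_{y,x}\phi$. The Efron–Stein inequality and (3.11) along coordinate lines therefore show that its gap is at least $cK^{-2}$. Consequently
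$$\operatorname{osc}\phi\le CK^{d+3}\|\mathcal A_s\phi\|_\infty\qquad\text{for }e^{-K}\le s\le1-e^{-K}.$$
We also have $\|(\mathcal A_s-\mathcal A_{s'})\phi\|_\infty\le CK^d|s-s'|\operatorname{osc}\phi$. For large $K$ the preceding bound thus extends to all $s$, with twice the constant. Apply it to $\phi^{i,s}_Q$ and to $\phi^{i,s}_Q-\phi^{i,s'}_Q$, using that $f_s$ is bounded and Lipschitz in $s$ with constant $CK^d$. The claim on $a_K$ follows, since the restriction of $\mu_s$ to $Q$ is $CK^d$-Lipschitz in total variation. $\square$

The following equilibrium estimate is proved in the Appendix.

**Theorem 3.6.** *There are an integer $M\ge 2$, an exponent $\delta\in(0,\frac12]$ and a function $\bar a:[0,1]\to[c,C]$ such that, for all large powers $K$ of $M$ and all $s\in[0,1]$,*
$$|a_K(s)-\bar a(s)|+K^{-d}\big\|\partial U_Q^i-a_K(s)\,\partial V_Q^i\big\|_Q^2\le CK^{-\delta}. \tag{3.19}$$
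*The matrix $D(\varrho(s))$ is $\bar a(s)/\varrho'(s)$ times the identity.*

Together with Lemma 3.5, this gives
$$|\bar a(s)-\bar a(s')|\le CK^{-\delta}+K^{C_1}|s-s'| \tag{3.20}$$
for all such $K$, so $D$ is continuous on $[0,1]$. Note also that $\Phi(\varrho(s))=\int_0^s\bar a$ and $(\chi D)(\varrho(s))=s(1-s)\bar a(s)$.

### 3.4. Proof of Proposition 3.1

Set
$$k=K^{3C_1+3},\qquad L=k^2,\qquad m=k^4,$$
where $K$ is the largest power of $M$ for which $m\le N^{1/(4d+4)}$. Thus $K$ is comparable to a positive power of $N$, with an exponent depending only on $d$ and $A$.

Let $\Lambda_N'=\{x:|x_1|\le N-m\}$. Choose disjoint cubes $B\subset\Lambda_N'$ of side $m$, called *blocks*, which cover all but $CmN^{d-1}$ sites. Divide each block into cubes $Q$ of side $K$. The *core* of a block consists of its sites at distance at least $k^3$ from its complement. All but $CN^d/k$ sites lie in a core.

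**Step 1: a microscopic version of $\Phi$.** Let $\Phi_K(s)=\int_0^sa_K$. For $\mathbf y\in[0,1]^k$ with arithmetic mean $\bar y$, put
$$F(\mathbf y)=E\,\Phi_K\Big(\frac1k\sum_{j=1}^k\epsilon_j\Big),$$
where the $\epsilon_j$ are independent Bernoulli variables of means $y_j$. The function $F$ is affine in each variable. Its partial derivative $F_j$ is such that $kF_j$ is the expected average of $a_K$ over the interval of length $1/k$ starting at $k^{-1}\sum_{l\ne j}\epsilon_l$. Therefore
$$|F_j|\le\frac Ck,\qquad|kF_j(\mathbf y)-a_K(\bar y)|\le\frac{CK^{C_1}}{\sqrt k},\qquad|F(\mathbf y)-\Phi(\varrho(\bar y))|\le CK^{-\delta}. \tag{3.21}$$

Fix $e=e_i$, and let $\tilde Y_x$ be the sum of the first $K$ terms of (3.14). Write $z^j=z+2jKe$ and
$$\mathbf y_z^j=(\tilde Y_{z^1+e},\dots,\tilde Y_{z^j+e},\tilde Y_{z^{j+1}},\dots,\tilde Y_{z^k}),\qquad0\le j\le k .$$
Define $\varphi_z^i=F(\mathbf y_z^0)$ for $z\in\Lambda_N'$, and $\varphi_z^i=\Phi(\gamma(z/N))$ otherwise. If $z,z+e\in\Lambda_N'$, changing the variables one at a time and using (3.15) gives
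$$\varphi_z^i-\varphi_{z+e}^i=\sum_{j=1}^kF_j(\mathbf y_z^j)\sum_{n\le K}\sum_\ell W_\ell\,\omega_\ell^{z^j,z^j+ne}+O(e^{-cK}). \tag{3.22}$$
The factor $F_j(\mathbf y_z^j)$ does not depend on the segment $[z^j,z^j+Ke]$, which contains all the bonds of the $j$-th term.

**Step 2: good blocks.** Call a block $B$ *$s$-good* if the following conditions hold for all directions $i,i'$. The correctors are taken at parameter $s$, and $C_2$ is a large constant.

1. In each cube of side $k$ in $B$, the density is within $k^{-1/3}$ of $\varrho(s)$.
2. Each vector $\mathbf y_z^j$ that depends only on $B$ has arithmetic mean within $k^{-1/3}$ of $s$.
3. $\sum_{Q\subset B}\sum_{\ell\subset Q}(\partial_\ell U_Q^i-a_K(s)\partial_\ell V_Q^i)^2\le C_2K^{-\delta}m^d$.
4. $\big|\frac12\sum_{Q\subset B}\sum_{\ell\subset Q}c_\ell\nabla_\ell U_Q^i\nabla_\ell U_Q^{i'}-s(1-s)a_K(s)\,m^d\,\mathbf 1_{i=i'}\big|\le m^d/K$.

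Under $\mathbb E\mu_s$, each condition concerns a sum of independent bounded variables. Their means are controlled by Lemma 3.4, by (3.19) and by the definition of $a_K$. Hoeffding's inequality and Lemma 3.5 bound the probability of failure by $Ckm^de^{-ck^{1/3}}\le e^{-2K}$.

Let $\Omega_N$ be the set of $\alpha$ such that $\mu_s(B\text{ is not }s\text{-good})\le e^{-K}$ for every block $B$ and every $s\in[0,1]\cap N^{-1}\mathbb Z$. By Markov's inequality, $\mathbb P(\Omega_N^c)\le CN^{d+1}e^{-K}$. From now on $\alpha\in\Omega_N$.

Let $s_B$ be a point of $N^{-1}\mathbb Z$ nearest to the number $s$ for which the $\mu_s$-mean number of particles in $B$ equals $n_B(\eta)$. It is a function of $n_B$, and it changes by at most $Cm^{-d}$ when $n_B$ changes by one. If a sum of independent Bernoulli variables has integer mean, that integer is a mode [Da]. The rounding changes probabilities by at most $Cm^d/N$. So the value $n_B(\eta)$ has $\mu_{s_B}$-probability at least $cm^{-d}$.

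Since $m^{d+1}\ll N$, the measure $\nu$ on $B$ conditioned on $n_B$ is at most twice the canonical measure. It follows that
$$\nu(\eta|_B\mid n_B)\le Cm^d\mu_{s_B}(\eta|_B). \tag{3.23}$$

Call $B$ *good* if it is $s_B$-good, and let $\mathcal B$ be the number of sites in blocks that are not good. For any probability $\pi$ and any $0\le f\le1$,
$$\pi[fg^2]\le2\pi[f]\,\pi[g^2]+2\operatorname{Var}_\pi(g). \tag{3.24}$$
Apply this in each block, with $\pi=\nu(\,\cdot\mid n_B,\eta|_{B^c})$ and $f$ the indicator that $B$ is not good. This $\pi$ is a canonical measure for a bounded field. The spectral gap and (3.23) give
$$\|\mathcal B\|_*\le Cm^de^{-K}+Cm^{d+2}N^{-2}\le N^{-1}. \tag{3.25}$$

Let $z$ be in the core of a good block $B$, and let $|u-z/N|\le C/N$. The kernel of $S$ is concentrated on the lattice scale $L$, and $k\ll L\ll k^3$. Condition 1 thus gives $|\rho^\eta(u)-\varrho(s_B)|\le Ck^{-1/3}$. With condition 2 and (3.19)–(3.21), we obtain
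$$|\varphi_z^i-\Phi(\rho^\eta(u))|+|s_B(1-s_B)a_K(s_B)-(\chi D)(\rho^\eta(u))|\le CK^{-\delta}. \tag{3.26}$$
All the functions in (3.26) are uniformly bounded everywhere.

**Step 3: the function $\Theta_\xi$.** Choose a site $x_B$ in each block and set $\xi^B=\xi(x_B/N;\eta)$. Define
$$\Theta_\xi=\frac1N\sum_B\sum_{Q\subset B}\sum_{i=1}^d\xi_i^B\,\phi_Q^{i,s_B}.$$
By (3.2), the variation of the coefficients $\xi^B$ contributes at most $Cm^dK^{C_1}N^{-1}\log N\le N^{-1/2}$ to $N\nabla_\ell\Theta_\xi$.

An exchange inside a block preserves $s_B$. Hence, for $\ell=(x,y)\subset Q\subset B$,
$$(\eta(x)-\eta(y))\xi_\ell+N\nabla_\ell\Theta_\xi=\sum_i\xi_i^B\,\nabla_\ell U_Q^i+O(N^{-1/2}), \tag{3.27}$$
with $U_Q^i$ taken at $s=s_B$. If $\ell\subset B$ lies in no cube $Q$, then $N\nabla_\ell\Theta_\xi=O(N^{-1/2})$. If $\ell$ lies in no block, the exchange changes at most two of the $s_B$, each by $O(m^{-d})$, and it affects no set $Q^\circ$. Lemma 3.5 then gives $N\nabla_\ell\Theta_\xi=O(K^{C_1})$.

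This proves (3.3). By (3.27), condition 4 and (3.26), the two sides of (3.5) differ by at most $CK^{-\delta}N^d+CK^{2C_1}\mathcal B$. So (3.5) follows from (3.25).

**Step 4: replacement of the current.** For $\ell\parallel e_i$, define
$$q'_\ell=\sum_{z:\ z,z+e_i\in\Lambda_N'}\xi_{(z,z+e_i)}\sum_{j=1}^kF_j(\mathbf y_z^j)\sum_{n\le K}\omega_\ell^{z^j,z^j+ne_i},$$
with the convention that $\omega_\ell^{x,y}=0$ if $\ell\not\subset[x,y]$. For $\ell\subset Q\subset B$, define
$$q''_\ell=a_K(s_B)\sum_i\xi_i^B\big(\omega_\ell^{i,Q}-\partial_\ell V_Q^i\big),$$
and let $q''_\ell=0$ on the other bonds. Equation (3.18) says that $\sum_\ell W_\ell q''_\ell=0$. For $\ell=(x,y)$ put
$$q_\ell=\mathbf 1_{\eta(x)\ne\eta(y)}\big\{\xi_\ell+(\eta(x)-\eta(y))N\nabla_\ell\Theta_\xi-q'_\ell+q''_\ell\big\}.$$
By (3.22),
$$N\sum_\ell\xi_\ell W_\ell+N^2\mathcal L\Theta_\xi-N\sum_i\sum_{z,z+e_i\in\Lambda_N'}\xi_{(z,z+e_i)}(\varphi_z^i-\varphi_{z+e_i}^i)=N\sum_\ell W_\ell q_\ell+O(1). \tag{3.28}$$

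We estimate the right side with Lemma 3.3(iii). Everywhere $|q_\ell'|\le C$ and $|q_\ell|\le CK^{C_1}$. The term of $q_\ell$ containing $\Theta_\xi$ is invariant under the exchange across $\ell$. In the other terms, this exchange affects only $\xi$. Hence
$$N\|\nabla_\ell q_\ell\|_\infty\le CK^{C_1}L^{-d}\le C/K .$$

Let $\ell\parallel e_i$ lie in the core of a good block $B$. Condition 2 and (3.21) show that $kF_j=a_K(s_B)+O(1/K)$ in every term of $q'_\ell$. Therefore
$$q'_\ell=a_K(s_B)\,\xi_i^B\sum_{[x,y]\supset\ell,\ |x-y|\le K}\omega_\ell^{x,y}+O(1/K).$$
If also $\ell\subset Q$, the last sum differs from $\omega_\ell^{i,Q}$ by at most $Ce^{-c\,{\rm dist}(\ell,Q^c)}$. Using (3.27) we find
$$|q_\ell|\le C\sum_i\big|\partial_\ell U_Q^i-a_K(s_B)\partial_\ell V_Q^i\big|+Ce^{-c\,{\rm dist}(\ell,Q^c)}+C/K .$$
The other bonds of the core make up a fraction $O(1/K)$, and $|q_\ell|\le C$ on them. Condition 3 now gives
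$$\sum_\ell q_\ell^2\le CK^{-\delta}N^d+CK^{2C_1}(N^d/k+\mathcal B).$$
By (3.25) and Lemma 3.3(iii), the expression (3.28) has seminorm at most $CK^{-\delta/2}$.

**Step 5: the boundary.** We extend the last sum on the left of (3.28) to all bonds of $\Lambda_N$. The bonds with both ends outside $\Lambda_N'$ contribute $O(mN^{d-1})$, since $\Phi(\gamma)$ is Lipschitz.

Each remaining bond has an endpoint $z$ with $|z_1|=N-m$. Let $y\in\Gamma_N$ be the nearest boundary site, and let $I$ be the normal segment of $2m$ sites starting at $y$. These segments are disjoint. The bounded function $f_I=|\varphi_z^1-\Phi(b(y/N))|$ depends only on $I$. On $I$ we have $\nu\le2\mu_s$ with $\varrho(s)=b(y/N)$. Lemma 3.4 and (3.21) then give $\nu[f_I]\le CK^{-\delta}$.

The Efron–Stein inequality, (3.10) and (3.11) give, for the restriction of $\nu$ to $I$,
$$\operatorname{Var}(g)\le Cm^2\Big(\nu[(\partial_yg)^2]+\sum_{\ell\subset I}\nu[(\nabla_\ell g)^2]\Big).$$
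By (3.24), $\|N\sum_If_I\|_*\le CK^{-\delta}+Cm^2/N$. So these bonds are negligible too, and
$$N\sum_\ell\xi_\ell W_\ell+N^2\mathcal L\Theta_\xi\simeq N\sum_i\sum_{z,z+e_i\in\Lambda_N}\xi_{(z,z+e_i)}(\varphi_z^i-\varphi_{z+e_i}^i).$$
Sum by parts. By (3.2), the right side equals
$$\sum_{i,z}\frac{\partial\xi_i}{\partial u_i}(z/N)\,\varphi_z^i-N^d\int_\Gamma\Phi(b)\,\xi\cdot\mathbf n+O(N^d/L).$$
By (3.26), the first term differs from $N^d\int\Phi(\rho^\eta)\operatorname{div}\xi$ by at most $C(K^{-\delta}N^d+\mathcal B)\log N$. This proves (3.4). $\square$

### 3.5. Proofs of Proposition 3.2 and Theorem 2.1

**Proof of Proposition 3.2.** Let $\mathcal K=(-\Delta)^{-1}S=\int_{(L/N)^2}^\infty P_t\,dt$. Define
$$\Psi=\mathcal K(\pi^N-\rho_t),\qquad\xi=\nabla\Psi,\qquad\mathcal G_t^0=\tfrac12N^d\langle\pi^N-\rho_t,\Psi\rangle,\qquad\mathcal G_t=\mathcal G_t^0+\Theta_\xi .$$
The heat kernel on $\Lambda$ is obtained from the Gaussian kernel by reflection and periodization. Hence
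$$\|\nabla^jP_{t'}(\pi^N-\rho_t)\|_\infty\le C(t')^{-j/2}e^{-ct'}\qquad(t'\ge N^{-2},\ j\le3).$$
Likewise, the kernel of $\mathcal K$ vanishes on $\Gamma$ and satisfies $|\nabla_u\nabla_v\mathcal K(u,v)|\le C(L/N+|u-v|)^{-d}$. It follows that $\xi$ is admissible with $C_0=C$, that $\mathcal G_t$ does not depend on $\eta|_{\Gamma_N}$, and that
$$\nabla_{x,y}\mathcal G_t^0=N^{-1}(\eta(x)-\eta(y))\,\xi_{(x,y)}+O(N^{-2}L^{-d}) \tag{3.29}$$
for each bond. In particular $|\nabla_\ell\mathcal G_t|\le1$.

Put $f=\hat\eta-\rho_t$. Replacing $\pi^N$ by $\hat\eta$ changes $\mathcal G_t^0$ by $O(N^{d-1})$ and changes $\rho^\eta$ by $O(1/L)$. By the spectral theorem,
$$0\le\|f\|_{-1}^2-\langle f,\mathcal Kf\rangle\le C(L/N)^2,\qquad\|f\|_{-1}^2\le C\|Sf\|_2^2+C(L/N)^2 .$$
Together with (3.3), these bounds give (3.6).

Since $-\Delta\Psi=\rho^\eta-S\rho_t$, we have $N^d\|\xi\|_2^2\le C\mathcal E_t$. So (3.8) follows from (3.29) and (3.5).

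The function $\Phi(\bar\rho)$ is harmonic and $\Psi$ vanishes on $\Gamma$. Green's formula therefore gives $\int_\Gamma\Phi(b)\,\xi\cdot\mathbf n=\int_\Lambda\Phi(\bar\rho)\Delta\Psi$. From (3.29), (3.4) and (2.4),
$$N^2\mathcal L\mathcal G_t\simeq N^d\int(\Phi(\rho^\eta)-\Phi(\bar\rho))\Delta\Psi,\qquad\partial_t\mathcal G_t^0=-N^d\int(\Phi(\rho_t)-\Phi(\bar\rho))\Delta\Psi .$$
Moreover $\partial_t\Psi=S(\Phi(\rho_t)-\Phi(\bar\rho))$. Hence $|\partial_t\xi|\le CN/L$ and $|\partial_t\Theta_\xi|\le CN^dL^{-1/2}$. Adding these terms,
$$(\partial_t+N^2\mathcal L)\mathcal G_t\simeq-N^d\int(\Phi(\rho^\eta)-\Phi(\rho_t))(\rho^\eta-S\rho_t)\le-c\,\mathcal E_t+CN^d\|S\rho_t-\rho_t\|_1 .$$
The odd reflection of $\rho_t$ has total variation at most $C(1+\|\nabla\rho_t\|_2)$. So $\|S\rho_t-\rho_t\|_1\le C(L/N)(1+\|\nabla\rho_t\|_2)$, which proves (3.7). $\square$

**Proof of Theorem 2.1.** For a smooth function $\beta_t\in(0,1]$, the bound $|\nabla_\ell\mathcal G_t|\le1$ gives
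$$e^{-\beta_t\mathcal G_t}(\partial_t+N^2\mathcal L)e^{\beta_t\mathcal G_t}\le\dot\beta_t\mathcal G_t+\beta_t(\partial_t+N^2\mathcal L)\mathcal G_t+\beta_t^2N^2\sum_\ell c_\ell(\nabla_\ell\mathcal G_t)^2 .$$
Take $\beta_t=2\beta e^{\beta t}$ on $[0,1]$, where $\beta>0$ is a small constant. By Proposition 3.2, the right side is at most
$$\mathcal V_t=-c\beta\,\mathcal E_t+R_t''+CN^{d-\kappa}\|\nabla\rho_t\|_2,\qquad R''_t\simeq0 .$$
Thus $\exp\{\beta_t\mathcal G_t(\eta_t)-\int_0^t\mathcal V\}$ is a supermartingale. The Cauchy–Schwarz inequality, Lemma 3.3(i) and (2.5) yield
$$\log\mathbf E_\eta\exp\{\beta e^{\beta t}\mathcal G_t(\eta_t)\}\le\beta\mathcal G_0(\eta)+CN^{d-\kappa},\qquad t\le1 .$$

Let $\psi(t)=\log\mathbf E_\eta e^{\beta\mathcal G_t(\eta_t)}$. The preceding bound holds from any starting time. By the Markov property and two applications of Jensen's inequality,
$$\psi(n+t)\le e^{-\beta t}\psi(n)+CN^{d-\kappa},\qquad n\in\mathbb N,\ t\le1 .$$
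Iterating, we obtain for all $t\ge0$
$$\psi(t)\le e^{-\beta t}\beta\mathcal G_0(\eta)+CN^{d-\kappa}. \tag{3.30}$$
By (3.6) this gives (2.6) with $c=\beta/2$. $\square$

The same argument with $\beta_t\equiv2\beta$, keeping the term $\mathcal E_t$ and using $\mathcal G_T\ge-CN^{d-\kappa}$, gives for every $T$
$$\log\mathbf E_\eta\exp\Big\{c\int_0^T\mathcal E_t(\eta_t)\,dt\Big\}\le\beta\mathcal G_0(\eta)+C(1+T)N^{d-\kappa}. \tag{3.31}$$

## 4 Proofs of Theorems 2.2 and 2.3

Take $\rho_t\equiv\bar\rho$, and let $\mathbf E$ refer to the stationary process. Letting $t\to\infty$ in (3.30) gives $\log\nu_{\rm st}[e^{\beta\mathcal G_0}]\le CN^{d-\kappa}$. Combine this with (3.6), (3.31) and the bound $\|S\bar\rho-\bar\rho\|_2^2\le CL/N$. We get
$$\log\nu_{\rm st}\big[e^{cN^d\|\hat\eta-\bar\rho\|_{-1}^2}\big]\le CN^{d-\kappa}, \tag{4.1}$$
$$\log\mathbf E\,e^{cN^dI_T}\le C(1+T)N^{d-\kappa},\qquad I_T=\int_0^T\|\rho^{\eta_t}-\bar\rho\|_2^2\,dt. \tag{4.2}$$
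In particular
$$\nu_{\rm st}\big[\|\rho^\eta-\bar\rho\|_2^2\big]\le CN^{-\kappa}. \tag{4.3}$$

**Proof of Theorem 2.2.** Inequality (2.7) follows from (4.1). For (2.8), normalize $\|\xi\|_{C^2}=1$ and integrate (3.4) against $\nu_{\rm st}$, using Lemma 3.3(ii). The term $\mathcal L\Theta_\xi$ has mean zero. By (4.3) we may replace $\rho^\eta$ by $\bar\rho$, and an integration by parts gives the claim.

For (2.9), let $f=d\nu_{\rm st}/d\nu$. Let $\bar f$ be its conditional expectation under $\nu$, given all the numbers $n_B$ and the configuration outside the blocks. The conditioned measure is a product over blocks. On a finite probability space one has $\operatorname{Ent}_\pi(g^2)\le C\log(e/\pi_{\min})\operatorname{Var}_\pi(g)$ [DS, Appendix]. Tensorization of entropy, the spectral gap and Lemma 3.3(ii) therefore give
$$\nu_{\rm st}[\log(f/\bar f)]\le Cm^{d+2}\mathcal D(\sqrt f)\le CN^{d-1}.$$
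By (3.23),
$$\nu_{\rm st}(\eta)\le\frac f{\bar f}\prod_B\nu(\eta|_B\mid n_B)\le\frac f{\bar f}\prod_BCm^d\mu_{s_B}(\eta|_B).$$
Since $\bar\rho$ is bounded away from $0$ and $1$, it follows that
$$\log\frac{\nu_{\rm st}(\eta)}{\nu^N_{\bar\rho}(\eta)}\le\log\frac f{\bar f}+C\frac{N^d\log m}{m^d}+CmN^{d-1}+C\sum_B\sum_{x\in B}|\varrho(s_B)-\bar\rho(x/N)| .$$
In the core of a good block, $\varrho(s_B)$ is within $Ck^{-1/3}$ of $\rho^\eta$. As $\bar\rho$ is Hölder continuous, the last sum is at most $CN^d\|\rho^\eta-\bar\rho\|_1+C\mathcal B+CN^d/K$. We conclude with (4.3), (3.25) and Lemma 3.3(ii). $\square$

**Proof of Theorem 2.3.** Fix $\alpha$ lying in $\Omega_N$ for all large $N$. Write $r=r_N$ and $v_N=r^2N^d$. Say that a sequence of random variables $Z_N$ has *size* $\varepsilon$ if
$$\limsup_Nv_N^{-1}\log\mathbf E\,e^{\lambda Z_N}\le\lambda^2\varepsilon^2\qquad\text{for all }\lambda\in\mathbb R .$$
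Sizes add, by Hölder's inequality. Since $N^{d-\kappa}=o(v_N)$, estimates (4.1) and (4.2), Young's inequality and Lemma 3.3(i) give the following, with $C$ independent of $T$:

- $rN^d\langle f,\hat\eta_t-\bar\rho\rangle$ has size $C\|\nabla f\|_2$ for $f\in H_0^1$;
- a variable bounded in absolute value by $\varepsilon rN^dI_T^{1/2}+C'rN^dI_T$ has size $C\varepsilon$, whatever the constant $C'$;
- $r\int_0^TR_t(\eta_t)\,dt$ has size $0$ if $R_t\simeq0$.

Given $\varepsilon>0$, choose $T$ and a smooth function $\tilde G$ on $[0,T]\times\Lambda$, vanishing on $\Gamma$, such that
$$\|\nabla(\tilde G_T-G)\|_2+\|\nabla\tilde G_0\|_2+\|\partial_t\tilde G+D(\bar\rho)\Delta\tilde G\|_{L^2([0,T]\times\Lambda)}+|\tilde{\mathcal C}-\mathcal C(G)|\le\varepsilon .$$
Here $\tilde{\mathcal C}=2\int_0^T\!\int(\chi D)(\bar\rho)|\nabla\tilde G|^2$. Because $\int_0^\infty\|\Delta G_t\|_2^2\,dt<\infty$, we can take $\tilde G_t=P_hG_{T-t+h}$ with $T$ large and then $h$ small. Set
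$$\mathcal F_t=N^d\langle\tilde G_t,\pi^N-\bar\rho\rangle+\Theta_{\nabla\tilde G_t}.$$
By (3.3), (3.4) and Green's formula,
$$(\partial_t+N^2\mathcal L)\mathcal F_t\simeq N^d\int\big\{(\rho^\eta-\bar\rho)\,\partial_t\tilde G+(\Phi(\rho^\eta)-\Phi(\bar\rho))\Delta\tilde G\big\}.$$
Since $D$ is uniformly continuous, for each $\iota>0$ we have
$$|\Phi(\rho)-\Phi(\bar\rho)-D(\bar\rho)(\rho-\bar\rho)|\le\iota|\rho-\bar\rho|+C_\iota|\rho-\bar\rho|^2 .$$
Hence $r\int_0^T(\partial_t+N^2\mathcal L)\mathcal F_t\,dt$ has size $C\varepsilon$. Also, $r(\mathcal F_T(\eta_T)-\mathcal F_0(\eta_0))$ differs from
$$X_N=rN^d\langle G,\hat\eta_T-\bar\rho\rangle$$
by a term of size $C\varepsilon$.

Fix $\lambda\in\mathbb R$. Taylor's formula, (3.3), (3.5), (4.2) and the continuity of $\chi D$ show that
$$\int_0^TN^2\sum_\ell c_\ell\big(e^{\lambda r\nabla_\ell\mathcal F_t}-1-\lambda r\nabla_\ell\mathcal F_t\big)\,dt-\tfrac12\lambda^2\tilde{\mathcal C}\,v_N$$
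has size $0$. The exponential martingale associated with $\lambda r\mathcal F_t$ has mean one. Therefore
$$\mathbf E\,e^{\lambda X_N+Z_N^\lambda}=e^{\lambda^2\tilde{\mathcal C}v_N/2},$$
where $Z_N^\lambda$ has size $C|\lambda|\varepsilon$. Use this identity at $p\lambda$ and at $\lambda/p$, for $p>1$, together with Hölder's inequality. Every limit point of $v_N^{-1}\log\mathbf Ee^{\lambda X_N}$ then lies in the interval
$$\Big[\frac{\lambda^2\tilde{\mathcal C}}{2p}-C_p\lambda^2\varepsilon^2,\ \ \frac{p\lambda^2\tilde{\mathcal C}}2+C_p\lambda^2\varepsilon^2\Big].$$
The law of $X_N$ does not depend on $T$. Letting $\varepsilon\to0$ and then $p\to1$, we find that the limit is $\lambda^2\mathcal C(G)/2$. The Gärtner–Ellis theorem completes the proof. $\square$

## 5 Appendix

We prove Theorem 3.6. By Lemma 3.5 and symmetry, it is enough to treat $s\in(0,1)$ and $i=1$, with constants independent of $s$. Write $V_Q=V_Q^1$. In this section $m$ denotes an arbitrary large integer.

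**Step 1: two dual quantities.** For a cube $Q$ of side $K$, set
$$a_K^*=K^{-d}\|\partial V_Q\|_Q^2,\qquad J_K(p)=K^{-d}\|\partial V_Q-\partial U_{Q,p}\|_Q^2 .$$
Both $a_K$ and $a_K^*$ are bounded. By (3.17), $\|\omega-\omega^{1,Q}\|_Q^2\le CK^{d-1}$. By (3.16), $\langle\omega,\partial U_{Q,p}\rangle_Q=K^{d-1}(K-1)p_1$. Since $\partial V_Q$ is the projection of $\omega^{1,Q}$ on gradients,
$$J_K(p)=a_K^*-2p_1+a_K|p|^2+O(K^{-1/2}|p|).$$
As $J_K\ge0$, this forces $a_K\ge c$ for large $K$. With $E_K=a_K^*-1/a_K$ we obtain
$$J_K(e_1/a_K)=E_K+O(K^{-1/2}),\qquad E_K\le J_K(p)+CK^{-1/2}|p|. \tag{5.1}$$

**Step 2: comparison of two scales.** Let $K=Mm$, where $M$ is a multiple of $8$ to be chosen. Until then, constants that depend on $M$ are written $C_M$. Divide $Q$ into cubes $Q_j$ of side $m$, and write $\phi_j=\sum_ip_i\phi_{Q_j}^{i,s}$.

Let $u$ be the gradient of $\sum_{x\in Q}(p\cdot x)\eta(x)+\sum_j\phi_j$. This function is a competitor for $U_{Q,p}$, so
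$$\|u-\partial U_{Q,p}\|_Q^2=\|u\|_Q^2-\|\partial U_{Q,p}\|_Q^2=K^d|p|^2\big(a_m-a_K+O(1/m)\big).$$
Let $v$ be the form equal to $\partial V_{Q_j}$ inside each $Q_j$, and to zero on the other bonds. The projection property remains valid for test functions that also depend on variables outside the cube. With (3.17) it gives
$$\langle v,\partial V_Q\rangle_Q=\sum_j\langle\omega^{1,Q_j},\partial V_Q\rangle_{Q_j}=K^d\big(a_K^*+O(m^{-1/2})\big).$$
Therefore $\|v-\partial V_Q\|_Q^2=K^d(a_m^*-a_K^*+O(m^{-1/2}))$.

Both $a_m-a_K$ and $a_m^*-a_K^*$ are thus at least $-Cm^{-1/2}$. Since $E_m-E_K=a_m^*-a_K^*+(a_m-a_K)/(a_ma_K)$,
$$\varepsilon:=|a_m-a_K|+|a_m^*-a_K^*|+m^{-1/2}\le C(E_m-E_K)+C'm^{-1/2}. \tag{5.2}$$

In the next step we choose a deterministic vector $p$ with $|p|\le C$. Put $J=J_m(p)$ and $\zeta=v-u$. Let $h$ be $V_Q-U_{Q,p}$ minus its conditional $\mu_s$-mean given $n_Q$. Then
$$\|\partial h-\zeta\|_Q^2\le CK^d\varepsilon,\qquad\|\zeta\|_{Q_j}^2=m^dJ,\qquad\|\partial h\|_Q^2\le CK^d(J+\varepsilon). \tag{5.3}$$

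**Step 3: the function $h$ is small.** We claim that, for a suitable $p$,
$$\mathsf E[h^2]\le s(1-s)K^{d+2}\big(CJ/M+C_M\varepsilon\big). \tag{5.4}$$

Choose independent uniform sites $X_j\in Q_j$, and include them in $\mathsf E$. Let $R=Q_j\cup Q_{j'}$ be the union of two adjacent cubes. Let $h_R$ be a function of the variables in $R$ whose gradient is the orthogonal projection of $\zeta|_R$ on gradients. Projections are contractions, so
$$\|\partial h_R\|_R^2\le Cm^d(J+\varepsilon),\qquad\|\partial(h-h_R)\|_R^2\le\|\partial h-\zeta\|_R^2\le C_Mm^d\varepsilon .$$
Put $I_{j,j'}=\partial_{X_j,X_{j'}}h_R$. By (3.13),
$$\mathsf E[I_{j,j'}^2]\le Cm^2(J+\varepsilon),\qquad\mathsf E\big[(\nabla_{X_j,X_{j'}}(h-h_R))^2\big]\le C_M\,s(1-s)\,m^2\varepsilon. \tag{5.5}$$

Since $u$ is itself a gradient,
$$I_{j,j'}=I_{j,j'}^0-p\cdot(X_{j'}-X_j)-\partial_{X_{j'}}\phi_{j'}+\partial_{X_j}\phi_j,$$
where $I^0_{j,j'}$ is the value for $p=0$. Suppose $Q_{j'}=Q_j+me_i$. By translation invariance the means of the last two terms cancel, and $\mathsf E[I^0_{j,j'}]$ depends only on $i$. It is $O(m)$ by (3.13). We choose $p_i=\mathsf E[I^0_{j,j'}]/m$. Then $|p|\le C$ and every $I_{j,j'}$ is centered.

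Join two distinct cubes by a self-avoiding chain of adjacent cubes, relabelled $Q_0,\dots,Q_n$, with $n\le dM$. The transposition of $X_0$ and $X_n$ is obtained by performing in turn the exchanges
$$(X_0,X_1),\dots,(X_{n-1},X_n),(X_{n-2},X_{n-1}),\dots,(X_0,X_1).$$
At an exchange of $X_j$ and $X_{j+1}$, replace the increment of $h$ by that of $h_{Q_j\cup Q_{j+1}}$. The latter is $I_{j,j+1}$ times the signed number of particles carried from $X_j$ to $X_{j+1}$. The variable $I_{j,j+1}$ depends on none of the occupations $\eta(X_0),\dots,\eta(X_n)$, so it does not change along the way. The net number of particles carried from $X_j$ to $X_{j+1}$ is $\eta(X_0)-\eta(X_n)$. Hence
$$\nabla_{X_0,X_n}h=(\eta(X_0)-\eta(X_n))\sum_{j<n}I_{j,j+1}+\text{error}.$$

Permuting at most $dM+1$ occupations changes $\mu_s$-probabilities by a factor at most $C_M$, uniformly in $s$. By (5.5), the error has second moment at most $C_Ms(1-s)m^2\varepsilon$. The variables $I_{j,j+1}$ are centered, and two of them are independent when their indices differ by at least two. Therefore
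$$\mathsf E[(\nabla_{X_0,X_n}h)^2]\le s(1-s)\,m^2\,(CMJ+C_M\varepsilon).$$
Insert this in (3.12) on $Q$. By (3.13) and (5.3), the pairs of sites lying in a common cube $Q_j$ contribute at most $Cs(1-s)m^{d+2}(J+\varepsilon)$. This proves (5.4).

**Step 4: an interior energy estimate.** Let $Q(r)$ be $Q$ without its $r$ outer layers, and let $h_r=\mu_s[h\mid\eta|_{Q(r)}]$. Take $K/8<r\le K/4$. By minimality, $\langle\partial U_{Q,p},\partial h_r\rangle_Q=0$. By (3.16), (3.17) and Lemma 3.5,
$$\langle\partial h,\partial h_r\rangle_Q=\langle\omega^{1,Q}-\omega,\partial h_r\rangle_Q=O(e^{-cK}).$$
The bonds inside $Q(r)$ contribute $\|\partial h_r\|_{Q(r)}^2$ to the left side. The only other contribution comes from the bonds $\ell$ joining some $x\in Q(r)$ to some $y\in Q(r-1)\setminus Q(r)$. Each such $y$ belongs to at most one of these bonds, and $\partial_\ell h_r=\pm\partial_xh_r$.

Let $g_y=\mu_s[h\mid\eta|_{Q(r)},\eta(y)]$. By Jensen's inequality and (3.10),
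$$\mathsf E[(\partial_xh_r)^2]\le\mathsf E[(\partial_xg_y)^2]\le C\,\mathsf E[(\partial_\ell h)^2]+\frac C{s(1-s)}\mathsf E[(g_y-h_r)^2].$$
The functions $g_y-h_r$ are projections of $h_{r-1}-h_r$ on mutually orthogonal subspaces. Their squared norms, summed over $y$ and $r$, are thus at most $\mathsf E[h^2]$.

Let $Q'=Q(K/4)$ and $h'=h_{K/4}$. Jensen's inequality gives $\|\partial h'\|_{Q'}\le\|\partial h_r\|_{Q(r)}$. The sets of boundary bonds are disjoint for different $r$. Summing over $r$ and using the Cauchy–Schwarz inequality, we obtain
$$\frac K8\|\partial h'\|_{Q'}^2\le C+C\|\partial h\|_Q\Big(\|\partial h\|_Q^2+\frac{\mathsf E[h^2]}{s(1-s)}\Big)^{1/2}. \tag{5.6}$$

**Step 5: iteration.** The cube $Q'$ is a union of cubes $Q_j$, and $\zeta|_{Q'}$ depends only on the variables in $Q'$. So $\|\partial h'-\zeta\|_{Q'}\le\|\partial h-\zeta\|_Q$. From (5.3), (5.4) and (5.6),
$$J\le CK^{-d}\|\partial h'\|_{Q'}^2+C\varepsilon\le C(J+\varepsilon)^{1/2}\big(J/M+C_M\varepsilon\big)^{1/2}+C\varepsilon .$$
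We now fix $M$ so large that this implies $J\le C\varepsilon$, where from here on $C$ may depend on $M$. By (5.1) and (5.2),
$$E_m\le C(E_m-E_{Mm})+C'm^{-1/2}.$$
Hence $E_{Mm}\le\vartheta E_m+Cm^{-1/2}$ for some $\vartheta\in(0,1)$. Along powers of $M$ we get $E_m\le Cm^{-\delta}$ for some $\delta\in(0,\frac12]$.

Since $E_K\ge-CK^{-1/2}$ by (5.1), inequality (5.2) yields $|a_m-a_{Mm}|\le Cm^{-\delta}$. Thus $a_K$ converges to a limit $\bar a\in[c,C]$ at rate $K^{-\delta}$. The second term in (3.19) equals $a_K^2J_K(e_1/a_K)$, and it is bounded by (5.1).

**Step 6: identification of the limit.** The right side of (2.3) equals $\varrho'(s)^{-1}\inf_g\mathcal Q(g)$, where
$$\mathcal Q(g)=\sum_i\mathsf E\Big[a_{0,e_i}\Big(p_i+\partial_{0,e_i}\sum_x\tau_xg\Big)^2\Big]$$
and $p\in\mathbb R^d$ is now arbitrary. For a given local $g$, use the sum of its translates supported in $Q^\circ$ as a competitor for $U_{Q,p}$. This gives $a_K|p|^2\le\mathcal Q(g)+C_{g,p}/K$.

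Conversely, take $g=K^{-d}\sum_ip_i\phi_Q^{i,s}$, which is bounded and local. Jensen's inequality over the $K^d$ translates of $Q$ that contain the origin gives $\mathcal Q(g)\le(a_K+C/K)|p|^2$. Hence $\inf_g\mathcal Q(g)=\bar a(s)|p|^2$. $\square$
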